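\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\G}{\mathbf G}
\newcommand{\Cog}{\mathrm{Cog}}
\newcommand{\LL}{\mathcal L}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sg}{\mathsf g}
\newcommand{\su}{\mathsf u}

\title{The evolution of random cographs:\\ a phase transition at $n^{3/2}$ edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the uniform random cograph (graph with no induced $P_4$) with $n$ labelled vertices and $m$ edges. We show that it has a phase transition when $m$ is of order $n^{3/2}$, and we compute its limiting probability of being connected for every $m$. Above the threshold, one component contains all but boundedly many vertices. At the threshold, the vertices are shared between a random finite number of giant components, whose joint law we determine. Below it there is no giant component, and for $m\gg n\log^*n$ the largest component has order $(m/n)^2\cdot\log s\cdot\log\log s\cdot\log\log\log s\cdots$, with $s$ of order $n^3/m^2$.

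We also obtain an asymptotic equivalent for the number of cographs with $n$ vertices and $m$ edges in the whole range $n\log^*n\ll m\le\frac12\binom n2$. The constant that locates the transition is the decay rate of the moments of the edge density of the Brownian cographon.
\end{abstract}

\section{Introduction and main results}

A graph is a \emph{cograph} if no four of its vertices induce a path. Equivalently, it can be built from single vertices by disjoint unions and joins. Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot~\cite{BBF}, and Stufler~\cite{Stu}, proved that the uniform cograph on $[n]$ converges to a random graphon, the Brownian cographon. In particular its edge density converges in law to the following variable $\Lambda$. Put independent fair bits on the branchpoints of the Brownian continuum random tree (CRT). Then $\Lambda$ is the mass of the set of pairs of points whose last common ancestor carries the bit $1$.

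Chapuy~\cite{Cha} found a recurrence for the moments of $\Lambda$, proved that $e^{-C\sqrt k\log k}\le\E\Lambda^k\le e^{-c\sqrt k}$, and asked for their true behaviour. Since $\Lambda$ and $1-\Lambda$ have the same law, these moments measure how rare it is for a cograph to have few edges. Behind them lies the question that Erd\H os and R\'enyi asked for unconstrained graphs: what does a cograph with $n$ vertices and $m$ edges look like? The graphon limit does not answer it when $m=o(n^2)$, and this is where the structure changes.

Let $\Cog(n,m)$ be the number of cographs on $[n]$ with $m$ edges, and let $\G_{n,m}$ be one of them, chosen uniformly. The class is closed under complementation, and we assume $m\le\frac12\binom n2$. Put $\rho=2\log2-1$, and for $s\in[0,\infty]$ let $w(s)\in[0,\log 2]$ be the solution of
$$1+2w-e^w=\rho e^{-s}.$$
We will see in Proposition~\ref{prop:coef} that the limit
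$$\kappa:=-\lim_{k\to\infty}\frac{\log\E\Lambda^k}{\sqrt{2k}}$$
exists in $(0,\infty)$. Our first result is the following.

\begin{theorem}\label{thm:conn}
As $n\to\infty$, uniformly for $0\le m\le\frac12\binom n2$,
$$\PP(\G_{n,m}\text{ is connected})=1-e^{-w(s_{n,m})}+o(1),\qquad\text{where }\ s_{n,m}:=\frac{\kappa^2n^3}{4m^2}.$$
\end{theorem}

This probability rises from $0$ to $\frac12$ as $m$ crosses the scale $n^{3/2}$. To describe the components we need some more notation. We will show that there is a unique positive continuous function $\sa$ on $(0,\infty)$ such that
\begin{equation}\label{eq:profile}
\sa=(1-e^{-w})\,\sg\quad\text{with}\quad\sg:=2\sum_{r\ge1}\frac{\sa^{*r}}{r!},\qquad
\sa(s)\underset{s\to0}\sim\frac2\pi\sqrt{\frac\rho s},\qquad\int_0^\infty\sa=1,
\end{equation}
where $*$ denotes convolution. Let $\log^*x$ be the number of times one must apply $\log$ to bring $x$ to at most $1$. Let $\LL(x)=\log x\cdot\log\log x\cdots$ be the product of those iterated logarithms of $x$ that exceed $1$. Thus $\LL(x)=1$ for $x\le e$, and $\LL(x)=\log x\cdot\LL(\log x)$ otherwise.

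\begin{theorem}\label{thm:comp}
Let $n\to\infty$ and $m=m(n)\le\frac12\binom n2$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $m\ll n^{3/2}$, the largest component of $\G_{n,m}$ has $o(n)$ vertices in probability. If moreover $m\gg n\log^*n$, put $D=(m/n)^2\LL(s_{n,m})$. Then with probability tending to one the largest component has $\Theta(D)$ vertices and there are $\Theta(n/D)$ components.
\item If $s_{n,m}\to s\in(0,\infty)$, the decreasing sequence of component sizes, multiplied by $s/n$, converges in law to the decreasing rearrangement (completed by zeros) of a finite random sequence $(y_1,\dots,y_r)$ with sum $s$ and law
$$\frac{2}{r!\,\sg(s)}\,\sa(y_1)\cdots\sa(y_r)\,dy_1\cdots dy_{r-1},\qquad r\ge1.$$
\item If $m\gg n^{3/2}$, the number of vertices outside the largest component is bounded in probability.
\end{enumerate}
\end{theorem}

These results come with an asymptotic enumeration. Write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, and let
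$$A(x,t):=\sum_{G}\frac{(\rho e^x)^{|G|}}{|G|!}\,e^{-te(G)},$$
where the sum is over connected labelled cographs. It is finite for $t>0$, and we define $\lambda(t)$ by $A(\lambda(t),t)=1+\log2$.

\begin{theorem}\label{thm:count}
Let $n\to\infty$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $n\log^*n\ll m\ll n^{3/2}$, and $(x,t)$ is the solution of $\nabla A(x,t)=(n,-m)$, then
$$\Cog(n,m)\sim\frac{n!}{\rho^n}\,\frac{e^{A(x,t)-nx+mt}}{2\pi\sqrt{\det\nabla^2A(x,t)}}.$$
\item If $n^{3/2}=O(m)$ and $m\ll n^2$, and $t$ is the solution of $n\lambda'(t)=m$, then
$$\Cog(n,m)\sim\frac{n!}{\rho^n}\sqrt{\frac{2}{\pi\kappa n}}\;t^{7/4}\,\sg(s_{n,m})\,e^{mt-n\lambda(t)}.$$
Here $t\sim(\kappa n/2m)^2$ and $mt-n\lambda(t)\sim-\kappa^2n^2/(4m)$.
\item The variable $\Lambda$ has a continuous density $f_\Lambda$, positive on $(0,1)$. If $m/\binom n2\to d\in(0,1)$, then
$$\Cog(n,m)\sim\frac{n!}{\rho^n}\,2\sqrt{\rho/\pi}\;n^{-7/2}f_\Lambda(d).$$
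\end{enumerate}
\end{theorem}

\section{Comments, questions, and plan}

Here is a heuristic explanation of the exponent $3/2$. A typical connected cograph is the join of a large disconnected cograph with a graph of bounded size $j$. This join uses about $jn$ edges. If the number of cographs varies with $m$ like $\exp(-\kappa^2n^2/4m)$, giving up $jn$ edges costs a factor $e^{-js_{n,m}}$. The cost starts to matter when $m$ drops to the order $n^{3/2}$.

Uniform graphs with a prescribed number of edges have been studied in several constrained classes. Examples are planar graphs~\cite{Dow,KL}, inversion graphs of permutations~\cite{AP}, and graphs with no induced $C_4$, whose structure changes near $n^{4/3}$ edges~\cite{MSS}. We know of no earlier result of this kind for cographs. The induced-$P_4$-free process of~\cite{LSY} adds edges greedily and has a different law. Haas and Miermont~\cite{HM} have extended~\cite{Cha} in another direction, to common ancestors in fragmentation trees. The existence of $\kappa$ shows that the upper bound of~\cite{Cha} on $\E\Lambda^k$ has the right order in the exponent.

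The main difficulty is that a join creates a quadratic number of edges, so that $A$ does not fit the usual schemes of singularity analysis. For small $t$ there are two relevant sizes, $t^{-1/2}$ and $t^{-1}$. Below the first, the weight $e^{-te(G)}$ is hardly felt. Above the second, $A$ grows like a tower of exponentials. Between them, $A$ approximately solves a quadratic Volterra equation close to its blow-up, and we must follow it through an unbounded number of scales.

Blow-up rates for Volterra equations were studied by Roberts and Olmstead~\cite{RO}. We use rescaling and a Liouville theorem, in the manner of Giga and Kohn~\cite{GK}. The Lyapunov functional in Lemma~\ref{lem:liouville} is of the type used by Levin and Londen for decreasing kernels, see~\cite{GLS}. Our passage to coefficients follows the proof of the Wiener--Ikehara theorem. About the Brownian limit we use only the convergence of the edge density, the value $\mathrm{Var}\,\Lambda=1/30$ (see~\cite{Cha}), and a decomposition of the CRT due to Aldous~\cite{Ald}.

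Several questions remain. We have no closed form for $\kappa$. For $m=O(n\log^*n)$ we prove that there is no giant component, but we obtain neither the order of the largest component nor an equivalent of $\Cog(n,m)$. It would also be interesting to know whether the threshold $n^{3/2}$ holds for unlabelled cographs, and for separable permutations with $m$ inversions.

Section~\ref{sec:eq} sets up the equations. Section~\ref{sec:real} studies them on the real axis, and Section~\ref{sec:coef} extracts coefficients. Section~\ref{sec:edges} proves a local limit theorem for the number of edges, and deduces our results at and above the threshold. Section~\ref{sec:sub} treats $n\log^*n\ll m\ll n^{3/2}$, and Section~\ref{sec:rest} treats smaller $m$.

\section{Weighted cographs and their equations}\label{sec:eq}

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise $t>0$ is small, and we often omit it from the notation.

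Give a labelled cograph $G$ the weight $\rho^{|G|}e^{-te(G)}/|G|!$. Let $g_n(t)$, $a_n(t)$ and $b_n(t)$ be the total weights of all, of connected, and of co-connected cographs on $[n]$ (the prefix ``co'' refers to the complement). Thus $A(x)=\sum a_ne^{nx}$ and $\sum_{n\ge1}g_ne^{nx}=e^{A(x)}-1$. We have $g_1=a_1=b_1=\rho$. For $n\ge2$ a cograph is either connected or co-connected, but not both, so $g_n=a_n+b_n$. Isolating the component, or the co-component, of vertex $1$ gives, for $n\geq2$,
\begin{equation}\label{eq:rec}
b_n=\sum_{i+j=n}\frac in\,a_ig_j,\qquad a_n=\sum_{i+j=n}\frac in\,b_ig_je^{-tij}\qquad(i,j\ge1).
\end{equation}
Let $\Phi(u)=2(e^u-1-u)$. For all real $x$ and all $t>0$,
\begin{equation}\label{eq:crude}
\tfrac12\rho e^x\,\Phi(A(x-t))\le A(x)\le\rho e^x+e^{t+2A(x-t)}.
\end{equation}
The lower bound counts joins of one vertex with a disconnected cograph. The upper bound follows from~\eqref{eq:rec} and $ij\ge n-1$, and it shows that $A$ is finite for $t>0$. Note also that $A$ is log-convex in $(x,t)$. Its level curves, such as $\lambda$, are therefore concave functions of $t$.

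At $t=0$ we have $a_n=b_n$, hence $A(-s,0)=w(s)$. Standard singularity analysis~\cite{FS} gives
\begin{equation}\label{eq:t0}
a_n(0)=\frac{\sqrt\rho}{2\sqrt\pi}\,n^{-3/2}(1+O(1/n)),\qquad\sum_n a_n(0)=\log2 .
\end{equation}
Thus $p_j:=g_j(0)$, $j\ge1$, is a probability distribution, with Laplace transform $e^{w(s)}-1$. Let $\nu=\sum_{r\ge0}p^{*r}$ be its renewal sequence. Differentiating the equation for $w$ gives $(2-e^{w})^{-1}=-e^sw'(s)/\rho$. Therefore
\begin{equation}\label{eq:nu}
\nu_j=\frac{(j+1)a_{j+1}(0)}\rho=\frac{1+O(1/j)}{2\sqrt{\pi\rho j}}.
\end{equation}

\begin{lemma}\label{lem:density}
The edge density of a uniform connected, or co-connected, cograph on $[n]$ converges in law to $\Lambda$. In particular, if $n\to\infty$ and $n\sqrt t\to r$, then $a_n(t)/a_n(0)$ and $b_n(t)/b_n(0)$ tend to $\E e^{-r^2\Lambda/2}$.
\end{lemma}
\begin{proof}
Fix a continuous $F$ on $[0,1]$. Let $\delta_n$ and $\delta'_n$ be the expectations of $F(\text{density})-\E F(\Lambda)$ in the two models. By~\cite{BBF,Stu}, $\delta_n+\delta_n'\to0$. By~\eqref{eq:rec} and~\eqref{eq:t0}, $\delta_n=\sum_{j<n}p_j\delta'_{n-j}+o(1)=-\sum_{j<n}p_j\delta_{n-j}+o(1)$. Take a subsequence along which $\delta_n\to M$, with $|M|=\limsup|\delta_n|$. Since $p_1,p_2>0$, both $\delta_{n-1}$ and $\delta_{n-2}$ tend to $-M$. The same argument at $n-1$ gives $\delta_{n-2}\to M$. So $M=0$.
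\end{proof}

Put $\ell=\lfloor t^{-1/2}\rfloor$. We call a graph \emph{small} if it has at most $\ell$ vertices, and \emph{large} otherwise. Let
$$S(x)=\sum_{n\le\ell}a_ne^{nx},\qquad U(x)=\sum_{n>\ell}a_ne^{nx},\qquad V(x)=\sum_{n>\ell}b_ne^{nx}.$$

\begin{lemma}\label{lem:eq}
There are power series $P_j,Q_j,R,R_1$ in $e^x$, with nonnegative coefficients, such that
\begin{align}
V&=(e^S-1)U+\tfrac12e^S\Phi(U)+R_1,\label{eq:V}\\
U(x)&=\sum_{j=1}^\ell\Big[P_j(x)U(x-jt)+Q_j(x)\Phi(U(x-jt))\Big]+R(x).\label{eq:U}
\end{align}
For real $x=O(\sqrt t)$, both $P_j(x)$ and $Q_j(x)$ are of the form $p_j\exp O(\ell^{-1/2}+j/\ell)$, and
$$S(x)=\log2+O(\ell^{-1/2}),\qquad R_1(x)\le C/\ell,\qquad R(x)\le C/\ell+\big[(U+V)(x-\sqrt t/2)\big]^2.$$
\end{lemma}
\begin{proof}
Equation~\eqref{eq:V} sorts large disconnected cographs according to whether they have one, several or no large components. Similarly,
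$$U(x)=\sum_{j\le\ell}g_je^{jx}V(x-jt)+R_2(x)+R_3(x).$$
The sum counts joins of a large co-component with a small graph. The term $R_2$ counts large graphs with no large co-component, and $R_3$ counts those which are the join of a large co-component with a large graph. Substituting~\eqref{eq:V} gives~\eqref{eq:U}, with
$$P_j=g_je^{jx}(e^{S(x-jt)}-1),\quad Q_j=\tfrac12g_je^{jx+S(x-jt)},\quad R=R_2+R_3+\sum_{j\le\ell}g_je^{jx}R_1(x-jt).$$
For a small graph, $e^{x|G|-te(G)}=\exp O(|G|/\ell)$. With~\eqref{eq:t0} this gives the estimates on $S$, $P_j$ and $Q_j$. The estimate on $S$ holds in the same way for complex $x$ and $t$ of these orders of magnitude.

For $i,j>\ell$ we have $tij\ge(i+j)\sqrt t/2$, so $R_3(x)\le[(U+V)(x-\sqrt t/2)]^2$. Dropping the edge weights, and taking complements in the case of $R_2$, we see that $R_1$ and $R_2$ are at most $C\PP(Y>\ell)$. Here $Y$ is compound Poisson, with jumps of size $n\le\ell$ at rate $a_n(0)e^{nx}\le Cn^{-3/2}$. From $\E\min(Y,r)\le C\sqrt r$ we get $\PP(Y\ge r)\le Cr^{-1/2}$. Hence
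$$\ell\,\PP(Y>\ell)\le\E[Y;Y>\ell]\le C\sum_{n\le\ell}n^{-1/2}\,\PP(Y>\ell-n)\le C.\qedhere$$
\end{proof}

\section{The generating function on the real axis}\label{sec:real}

This section proves the following proposition. Put $c_0=2\sqrt{\rho/\pi}$.

\begin{proposition}\label{prop:real}
We have $0\le\lambda\le C\sqrt t$, and there is $\gamma>0$ such that for $1\le y\le\ell$,
$$U(\lambda-ty)=c_0y^{-1/2}\big(1+O(y^{-\gamma}+(y/\ell)^\gamma)\big).$$
\end{proposition}

\subsection{Two statements on Volterra equations}

Let $X$ have the arcsine law on $(0,1)$. The density of $-\log X$ is $\varpi(r)=\frac1\pi(e^r-1)^{-1/2}$, $r>0$. Both statements rely on the fact that $\varpi$ is decreasing.

\begin{lemma}\label{lem:liouville}
If $v:\mathbb R\to\mathbb R$ is bounded and Lipschitz, $\inf v>0$ and $v=\varpi*v^2$, then $v\equiv1$.
\end{lemma}
\begin{proof}
For bounded Lipschitz $q$, integration by parts gives $(\varpi*q)'(\tau)=\int_0^\infty(q(\tau)-q(\tau-r))|\varpi'(r)|dr$. Applying this to $v^2$ and $v^4$, we find that $H=\frac13v^3-\frac12\varpi*v^4$ satisfies
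$$H'(\tau)=\frac12\int_0^\infty\big(v(\tau)^2-v(\tau-r)^2\big)^2|\varpi'(r)|\,dr\ge0.$$
As $H$ is bounded, $H'$ is integrable. So every locally uniform limit of translates of $v$ towards $\pm\infty$ is constant, and the equation forces this constant to be $1$. Hence $H(-\infty)=H(+\infty)$, so $H'\equiv0$ and $v\equiv1$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $Th(s)=h(s)-2\E h(sX)$. There is an absolute constant $C$ such that, for every $s_0>0$ and every bounded measurable $h$ on $(0,s_0]$,
$$\inf_{\beta\in\mathbb R}\ \sup_{s\le s_0}|h(s)-\beta s|\le C\sup_{s\le s_0}|Th(s)|.$$
If $h$ is bounded on $(0,\infty)$, then $\|h\|_\infty\le C\|Th\|_\infty$.
\end{lemma}
\begin{proof}
In the variable $\log s$, the operator $T$ is a convolution with Laplace transform $1-2\hat\varpi(z)$. For $\Re z\ge0$ and $z\notin\mathbb R$ we have $\Im\hat\varpi(z)\ne0$, because $\varpi$ is strictly decreasing. So the only zero in this half-plane is the simple zero $z=1$. The operator $T_0h(s)=h(s)-\frac2s\int_0^sh$ has transform $\frac{z-1}{z+1}$. The quotient of the two transforms is
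$$1-2\hat\varpi(z)+4\,\frac{\hat\varpi(1)-\hat\varpi(z)}{z-1}=1+\hat k(z),\qquad k(r)=-2\varpi(r)+4\int_r^\infty e^{r-r'}\varpi(r')\,dr'.$$
Here $k\in L^1(\mathbb R_+)$, and $1+\hat k$ has no zero in $\Re z\ge0$. By the Paley--Wiener theorem \cite[Chapter~2]{GLS}, $\delta_0+k$ has a convolution inverse in $\delta_0+L^1(\mathbb R_+)$. Hence $M:=\sup_{s\le s_0}|T_0h|\le C\sup_{s\le s_0}|Th|$. Integrating $(s^{-2}\int_0^sh)'=s^{-2}T_0h$ from $s$ to $s_0$ gives $h(s)=\beta s+O(M)$. The last claim follows by letting $s_0\to\infty$, since then $\beta\to0$.
\end{proof}

\subsection{Two-sided bounds}

The terms $\ell<n\le2\ell$ alone show that
\begin{equation}\label{eq:trivial}
U(x)\ge c\,e^{x\ell}\ell^{-1/2}\qquad(x\ge-2\sqrt t).
\end{equation}

\noindent\textbf{(i) Upper bound.} We claim that $U(x+Jt)\ge c\sqrt J\,U(x)^2$ for $x\ge-\sqrt t$ and integers $1\le J\le\ell$. Iterate~\eqref{eq:U} from $x+Jt$, keeping the sequences of $r\le1+c\sqrt J$ steps with sum at most $J$, and use $\Phi(u)\ge u^2$ at the last step. The lower bounds on $P_j,Q_j$ hold for all larger $x$ by monotonicity, so such a sequence has weight at least $c$ times its probability under $p$. Moreover $p^{*r}([1,J])\ge c$ for these $r$, since $\sum p_j\min(j,J)\le C\sqrt J$. The claim follows.

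Thus if $U(x)\ge u$ with $C\ell^{-1/2}\le u\le2$, then $U(x+Ct/u^2)\ge2u$. Since $U(\lambda)<2$, summing a geometric series gives $\lambda\le x+Ct/u^2$. By~\eqref{eq:trivial} this yields $\lambda\le C\sqrt t$, while $\lambda\ge0$ by~\eqref{eq:t0}. It also yields $U(\lambda-ty)\le Cy^{-1/2}$ for $1\le y\le\ell$.

Lemma~\ref{lem:eq} now gives $U(\lambda)=1+O(\ell^{-1/2})$, and $R(x)\le C/\ell$ for $x\le\lambda+\sqrt t/4$. It also gives $\sum_j(P_j+Q_j)=2+O(\ell^{-1/2})$ for $x=O(\sqrt t)$. By convexity,
\begin{equation}\label{eq:deriv}
R'(x)\le C,\qquad\sum_j\big(P_j'(x)+Q_j'(x)\big)\le C\ell^{1/2}\qquad(x\le\lambda+\sqrt t/8).
\end{equation}

\noindent\textbf{(ii) Lower bound.} In the other direction, $U$ cannot double too fast. We will need this for complex arguments too.

\begin{lemma}\label{lem:double}
There is $c_*>0$ with the following property. Let $\alpha\in\mathbb R$, $x_0\le\lambda$ and $\ell^{-1/2}\le u\le c_*$. If $|U(x+i\alpha)|\le u$ for all $x\le x_0$, then $|U(x+i\alpha)|\le2u$ for all $x\le x_0+c_*t/u^2$.
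\end{lemma}
\begin{proof}
Take $c_*\le1/4$, so that $x\le\lambda+\sqrt t/4$. Let $q(x)=(|U(x+i\alpha)|-u)_+$. As long as $q\le u$ up to $x-t$, equation~\eqref{eq:U} gives $q(x)\le\sum_jp_jq(x-jt)+Cu^2$. Hence, by~\eqref{eq:nu},
$$q(x)\le Cu^2\sum_{0\le j\le c_*/u^2}\nu_j\le C(u+\sqrt{c_*})\,u.$$
This is at most $u$ if $c_*$ is small, and we conclude by induction on $\lceil(x-x_0)/t\rceil$.
\end{proof}

Take $\alpha=0$, $x_0=\lambda-ty$ and $u=\max(U(x_0),\ell^{-1/2})$. Since $U(\lambda)>1/2$, the lemma forces $u\ge cy^{-1/2}$. With~\eqref{eq:trivial} and step (i), we obtain
\begin{equation}\label{eq:two}
U(\lambda-ty)\asymp y^{-1/2}\qquad(1\le y\le\ell).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:real}}

Let $F(y)=U(\lambda-ty)$. By~\eqref{eq:U} and~\eqref{eq:two}, for $1\le y\le\ell$,
$$F(y)=\sum_{j\ge1}p_j\big[F(y+j)+\Phi(F(y+j))\big]+O(\ell^{-1/2}F(y)).$$
Iterate the linear term until its argument exceeds $\ell$, where $F=O(\ell^{-1/2})$. Since $\sum_{j\le\ell}\nu_j(y+j)^{-1/2}=O(\log(2\ell/y))$, we get
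$$F(y)=\sum_{1\le j\le\ell-y}\nu_j\Phi(F(y+j))+O\big(\ell^{-1/2}\log(2\ell/y)\big).$$
At the cost of an error $O(1/y)$, we can replace $\Phi(F)$ by $F^2$, then $\nu_j$ by the main term of~\eqref{eq:nu}, and then the monotone sum by an integral.

Set $f(1/y)=\sqrt yF(y)/c_0$ for $y\in[1,\ell]$, and $f=1$ elsewhere on $(0,\infty)$. The substitution $y+j=y/X$ turns our equation into
\begin{equation}\label{eq:f}
f(s)=\E f(sX)^2+O(\omega(s)^{1/3}),\qquad\omega(s):=\min\Big(1,\,s+\frac1{\ell s}\Big),
\end{equation}
valid for all $s>0$. By~\eqref{eq:two}, $f\asymp1$. Since $F$ is a Laplace transform, $|yF'(y)|\le CF(y/2)$, so $f$ is uniformly Lipschitz in $\log s$ on $[1/\ell,1]$. If $\omega(s)\to0$ along a sequence of pairs $(t,s)$, every limit of the functions $\tau\mapsto f(se^\tau)$ therefore satisfies the hypotheses of Lemma~\ref{lem:liouville}. So $h:=f-1$ is uniformly small where $\omega$ is small.

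It remains to obtain a rate. Let $0<\gamma\le1/3$ and $\eta>0$. We have just shown that $h^2\le\eta|h|+C_\eta\omega^\gamma$, and~\eqref{eq:f} reads $Th(s)=\E h(sX)^2+O(\omega(s)^\gamma)$. Let $M=\|h\omega^{-\gamma}\|_\infty$, which is finite. Since $X\le\omega(sX)/\omega(s)\le1/X$, we have
$$|T(h\omega^{-\gamma})-\omega^{-\gamma}Th|\le2M\,\E(X^{-\gamma}-1).$$
Lemma~\ref{lem:linear} gives $M\le C(\E(X^{-\gamma}-1)+\eta)M+C'_\eta$. Choosing $\gamma$ and $\eta$ small, we get $M\le C$.\qed

\section{Asymptotics of the coefficients}\label{sec:coef}

\begin{proposition}\label{prop:coef}
The system~\eqref{eq:profile} has a unique positive continuous solution $\sa$. Put $\sbb=\sg-\sa$ and $\su(z)=\int_0^\infty e^{zs}\sa(s)ds$. As $t\to0$, we have $U(\lambda+tz)\to\su(z)<\infty$ for every real $z$. If moreover $n\sqrt t\to\infty$ and $nt=O(1)$, then
\begin{equation}\label{eq:coef}
a_n\sim t\,e^{-n\lambda}\,\sa(tn),\qquad b_n\sim t\,e^{-n\lambda}\,\sbb(tn).
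\end{equation}
Finally, the limit defining $\kappa$ exists in $(0,\infty)$, and $\lambda(t)\sim\kappa\sqrt t$.
\end{proposition}

The proof needs a bound away from the real axis and a Tauberian condition.

\begin{lemma}\label{lem:complex}
For every $K\ge1$ there is $C$ such that, for $\ell\le n\le K/t$ and $|\alpha|\le K\sqrt t$,
$$|U'(\lambda-\tfrac1n+i\alpha)|+|V'(\lambda-\tfrac1n+i\alpha)|\le C\sqrt t\,(\tfrac1n+|\alpha|)^{-3/2}.$$
\end{lemma}
\begin{proof}
For $\alpha=O(1/n)$ this follows from~\eqref{eq:two}, \eqref{eq:V} and Cauchy's estimate. By Cauchy's estimate and~\eqref{eq:V} again, it is then enough to prove that
\begin{equation}\label{eq:sector}
|U(x+i\alpha)|\le C\sqrt{t/|\alpha|}\qquad\text{for }\ x\le\lambda+c|\alpha|\ \text{ and }\ C_1t\le|\alpha|\le2K\sqrt t,
\end{equation}
for some large constant $C_1$. Let $\delta$ be a small constant.

\smallskip\noindent\textbf{(i) The case $|\alpha|\le\delta\sqrt t$.} When $t\ll|\alpha|\ll\sqrt t$, Proposition~\ref{prop:real} and Vitali's theorem show that $\sqrt{|\alpha|/t}\,U(\lambda-|\alpha|\zeta)\to c_0\zeta^{-1/2}$, locally uniformly on $\Re\zeta>0$. Fix $\epsilon>0$. If $C_1$ and $1/\delta$ are large enough, it follows that $|U(x+i\alpha)|\le2c_0\sqrt{t/|\alpha|}$ for all $x\le\lambda-\epsilon|\alpha|$ (for $x\le\lambda-|\alpha|$, use the bound $U(\lambda-|\alpha|)$). With $\epsilon=c_*/(8c_0^2)$, Lemma~\ref{lem:double} gives~\eqref{eq:sector}.

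\smallskip\noindent\textbf{(ii) The case $|\alpha|\ge\delta\sqrt t$.} We choose small constants $\delta_1$, $\eta$ and $\epsilon\le\min(\delta_1,\eta)$, in this order, and show that
\begin{equation}\label{eq:super}
|U(x+i\alpha)|\le(1-\eta)\,U(x-\epsilon\sqrt t)\qquad(\lambda-2\sqrt t\le x\le\lambda+\epsilon\sqrt t/2).
\end{equation}
By~\eqref{eq:two} this implies~\eqref{eq:sector}. For $\lambda-2\sqrt t\le x\le\lambda-\delta_1\sqrt t$ we have $U(x)\asymp\ell^{-1/2}$ and $U'(x)\le C\ell U(x)$. Also
$$U(x)-|U(x+i\alpha)|\ge\min_{\beta\in\mathbb R}\sum_{\ell<j\le2\ell}a_je^{jx}(1-\cos(j\alpha-\beta))\ge c\ell^{-1/2}.$$
So~\eqref{eq:super} holds in this range once $\eta$, and then $\epsilon$, are small.

For larger $x$ we use induction in steps of $t$. Put $x'=x-\epsilon\sqrt t$ and $u=U(x')$. By~\eqref{eq:two}, $c(\delta_1\ell)^{-1/2}\le u\le1$ and $U(x'-t)\ge cu$. Insert the induction hypothesis in~\eqref{eq:U} at $x+i\alpha$, and compare with~\eqref{eq:U} at $x'$. Using~\eqref{eq:deriv} and $\Phi((1-\eta)v)\le(1-\eta)^2\Phi(v)$, we get
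\begin{align*}
|U(x+i\alpha)|&\le(1-\eta)u-\eta(1-\eta)Q_1(x')\Phi(U(x'-t))+\eta R(x')+C\epsilon(\ell^{-1/2}u+\ell^{-1})\\
&\le(1-\eta)u-\eta u\,(cu-C\ell^{-1/2}).
\end{align*}
The constants here do not depend on $\delta_1$, so the last bracket is positive if $\delta_1$ is small.
\end{proof}

\begin{lemma}\label{lem:tauber}
Let $h$ be an integer with $1\le h\le cL$, and put $\psi_n=\min(a_{n-h}/a_n,\,b_{n-h}/b_n)$. Then for all $n\ge L$,
$$\psi_n\ge(1-Ch/L)\,\psi_*,\qquad\text{where }\ \psi_*:=\min_{L/4\le j\le L}\psi_j.$$
\end{lemma}
\begin{proof}
We prove by induction on $n\geq L/4$ that $\psi_n\ge\psi_*q_n$, where $q_n=1-4Kh/L+Kh/n$ and $K$ is a large constant. We may assume $\frac12\le q_n\le1$, and the claim is clear for $n\le L$.

Let $n>L$. Let $\chi$ be $0$ up to $\frac14$, be $1$ from $\frac34$ on, and be affine in between, so that $\chi(x)+\chi(1-x)=1$. In either recurrence~\eqref{eq:rec} at size $n-h$, cut the term $(i',j')$ into two parts, in proportions $\chi(\frac{i'}{n-h})$ and $\chi(\frac{j'}{n-h})$. To the term $(i,j)$ at size $n$, assign the first part of $(i-h,j)$ and the second part of $(i,j-h)$. The factor $e^{-tij}$ can only increase under these changes. So the ratio of the assigned parts to the term $(i,j)$ is at least
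$$\chi_1\psi_i+\chi_2\psi_j,\qquad\chi_1=\frac{(i-h)n}{(n-h)i}\,\chi\Big(\frac{i-h}{n-h}\Big),\qquad\chi_2=\chi\Big(\frac{j-h}{n-h}\Big).$$
Only indices larger than $n/4$ appear with a nonzero coefficient. Let $k=\min(i,j)$. Considering the three cases $j\le n/8$, $i\le n/8$ and $k>n/8$, we find $\chi_1+\chi_2\ge1-Chk/n^2$. Also $q_i,q_j\ge q_n+Khk/n^2$. With $K=2C$, the ratio is at least $\psi_*q_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coef}]
\textbf{(i) Subsequential limits.} By~\eqref{eq:U}, $U(x)\le Ce^{U(x-t)}$ for $x\le\lambda+\sqrt t/4$. Hence $U(\lambda+tz)$ stays bounded for each $z$. Along a subsequence it converges, for all $z\in\mathbb C$, to the transform $\su(z)=\int e^{zs}\mu(ds)$ of a probability measure $\mu$. By~\eqref{eq:two}, $\mu$ has no atom at $0$. By Lemma~\ref{lem:eq}, $V(\lambda+tz)$ converges to a limit $\mathsf v(z)$, and
\begin{equation}\label{eq:limit}
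\mathsf v=\su+\Phi(\su),\qquad\su(z)=\sum_{j\ge1}p_j\mathsf v(z-j).
\end{equation}

\smallskip\noindent\textbf{(ii) Coefficients.} We work along such a subsequence, with $n/\ell\to\infty$ and $tn\to s\in[0,\infty)$. For $\Re\zeta>0$, the quantity $U(\lambda-\zeta/n)/\sqrt{tn}$ converges to $s^{-1/2}\su(-\zeta/s)$ if $s>0$, and to $c_0\zeta^{-1/2}$ if $s=0$. Write this limit as $\int e^{-\zeta r}\mu_s(dr)$.

Let $\beta_j=ja_je^{(\lambda-1/n)j}/\sqrt{tn}$ for $j>\ell$, and $\beta_j=0$ otherwise. Then
$$\frac1n\sum_j\beta_je^{ij\vartheta/n}\longrightarrow\int re^{-r+i\vartheta r}\mu_s(dr).$$
By Lemma~\ref{lem:complex}, the left side is $O((1+|\vartheta|)^{-3/2})$ for $|\vartheta|\le Kn\sqrt t$. So $re^{-r}\mu_s(dr)$ has a bounded continuous density $\beta(r)$. Let $\mathcal F$ be the Fej\'er probability distribution on $\mathbb Z$, with Fourier transform $(1-|\alpha|/(K\sqrt t))_+$. By dominated convergence, $(\beta*\mathcal F)_j-\beta(j/n)\to0$ uniformly in $j$.

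Fix a small $\epsilon>0$. By Lemma~\ref{lem:density} and Lemma~\ref{lem:tauber} with $L=\ell$, there is $\delta>0$ such that, with $h=\lfloor\delta\ell\rfloor$, we have $\beta_{j-i}\ge(1-\epsilon)\beta_j$ for $j\ge2\ell$ and $0\le i\le2h$. Take $K$ so large that $\mathcal F([-h,h])\ge1-\epsilon$. Then for $j\ge2\ell$,
$$(1-\epsilon)^2\beta_j\le(\beta*\mathcal F)_{j-h},\qquad(\beta*\mathcal F)_{j+h}\le(1-\epsilon)^{-1}\beta_j+\epsilon\sup_i\beta_i.$$
The first inequality shows that $\sup\beta_i$ is bounded independently of $\epsilon$, since $\beta_i=O(\sqrt{\ell/n})$ for $i\le2\ell$. The two together give $\beta_n\to\beta(1)$. The same argument applies to $b_n$.

The case $s>0$ shows that $\su$ and $\mathsf v$ are the transforms of continuous functions $\sa$ and $\sbb$ on $(0,\infty)$, and that $a_ne^{n\lambda}/t\to\sa(s)$ and $b_ne^{n\lambda}/t\to\sbb(s)$. The case $s=0$ gives
\begin{equation}\label{eq:mid}
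a_n\sim b_n\sim\frac{2}\pi\sqrt{\frac{\rho t}n}\;e^{-n\lambda}\qquad(\ell\ll n\ll1/t).
\end{equation}
A diagonal argument then gives $\sa(s)\sim\frac2\pi\sqrt{\rho/s}$ at $0$. By~\eqref{eq:limit}, $\sa+\sbb=\sg$ and $\sa=(e^w-1)\sbb$, so $\sa$ solves~\eqref{eq:profile}. It is positive near $0$, hence everywhere, because $\sa\ge(e^w-1)\sa^{*2}$.

\smallskip\noindent\textbf{(iii) Uniqueness.} Let $\sa,\tilde\sa$ be two solutions and $h=\log(\tilde\sa/\sa)$, so that $h(0+)=0$. Both satisfy
$$(2-e^w)\sa=2(e^w-1)\sum_{r\ge2}\sa^{*r}/r!.$$
Therefore $e^{h(s)}=\E\exp\sum_ih(s_i)$, where $(s_1,\dots,s_r)$ is a random splitting of $s$ into $r\ge2$ parts, with density proportional to $\prod\sa(s_i)/r!$. As $s\to0$, the splitting approaches $(sX,s(1-X))$ in total variation, and the probability of having $r$ parts is at most $C^rs^{r/2-1}/r!$.

This identity is preserved if we subtract a linear function from $h$. Subtract the one that minimises $M=\sup_{(0,s_0]}|h|$. As $s_0\to0$ we have $M\to0$, and expanding the identity gives $\sup_{(0,s_0]}|Th|\le o(1)M$. By Lemma~\ref{lem:linear}, $M=0$ for small $s_0$. Thus $\tilde\sa(s)=e^{\beta s}\sa(s)$ on $(0,s_0]$ for some $\beta$.

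On $[s_0,2s_0]$ at most one part exceeds $s_0$. So the difference of the two sides solves a homogeneous linear Volterra equation with integrable kernel, and it vanishes. By iteration the equality holds everywhere, and $\int\sa=\int\tilde\sa$ gives $\beta=0$. In particular the convergences in (i) and (ii) hold without passing to a subsequence.

\smallskip\noindent\textbf{(iv) The constant.} Let $\kappa$ be a limit point of $\lambda/\sqrt t$. Lemma~\ref{lem:density}, \eqref{eq:t0}, \eqref{eq:mid} and a diagonal argument give
\begin{equation}\label{eq:laplace}
\E e^{-r^2\Lambda/2}\sim\frac{4r}{\sqrt\pi}\,e^{-\kappa r}\qquad(r\to\infty).
\end{equation}
This determines $\kappa$, and $\kappa>0$ because the left side is bounded. Finally, for each $\epsilon>0$, the moment $\E\Lambda^k=\E(1-\Lambda)^k$ lies between $\E e^{-(1+\epsilon)k\Lambda}-e^{-c_\epsilon k}$ and $\E e^{-k\Lambda}$. So $\log\E\Lambda^k\sim-\kappa\sqrt{2k}$.
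\end{proof}

We record that, by~\eqref{eq:t0} and~\eqref{eq:coef}, for each fixed $K$,
\begin{equation}\label{eq:order}
a_n\asymp b_n\asymp e^{-n\lambda}\big(n^{-3/2}+\sqrt{t/n}\,\big)\qquad(1\le n\le K/t).
\end{equation}

\section{The critical and supercritical phases}\label{sec:edges}

To fix the number of edges we need a local limit theorem. Its two ingredients are the second derivative of $\lambda$ and a bound on characteristic functions.

\subsection{The curvature of $\lambda$}

\begin{lemma}\label{lem:curv}
As $t\to0$, we have $\lambda'(t)\sim\frac\kappa2t^{-1/2}$ and $\lambda''(t)\sim-\frac\kappa4t^{-3/2}$.
\end{lemma}
\begin{proof}
The first claim follows from concavity. For the second, we compare successive level curves of $A$. Let $y$ range over the powers of two, and define $\lambda_y$ by $A(\lambda_y(\tau),\tau)=\log2+\su(1-y)$, so that $\lambda_1=\lambda$. Let $\varepsilon_y$ be the least number such that
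\begin{equation}\label{eq:level}
|\lambda_y(\tau)-\lambda(\tau)+\tau(y-1)|\le ty\,\varepsilon_y\qquad(t/2\le\tau\le2t).
\end{equation}
By Proposition~\ref{prop:real}, $\su(1-y)=c_0y^{-1/2}(1+O(y^{-\gamma}))$, and $\varepsilon_y\le C(y^{-\gamma}+(y/\ell)^\gamma)$ for $y\le c\ell$. By Proposition~\ref{prop:coef}, $\varepsilon_y\to0$ for fixed $y$. Hence, for small $\delta$,
\begin{equation}\label{eq:sumeps}
\sum_{y\le4\delta\ell}\varepsilon_y^{1/3}\le C\delta^{\gamma/3}+o(1).
\end{equation}
We fix a small $\delta$ and consider $y\le\delta\ell$.

\smallskip\noindent\textbf{(i) A local estimate.} Let $\tau_0\in[2t/3,3t/2]$, $h\le t/10$ and $\beta=O(\ell)$. Suppose that
\begin{equation}\label{eq:flat}
|\lambda(\tau)-\lambda(\tau_0)-\beta(\tau-\tau_0)|\le ty/10\qquad(|\tau-\tau_0|\le h).
\end{equation}
We claim that $\lambda_{y'}^{(k)}=O(ty/h^k)$ on $|\tau-\tau_0|\le ch$, for $y'\in\{y,2y\}$ and $k=2,3$. Consider
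$$\Psi(\zeta_1,\zeta_2)=\sqrt y\,\Big(A\big(\lambda_{y'}(\tau_0)+ty\zeta_1+\beta h\zeta_2,\ \tau_0+h\zeta_2\big)-\log2\Big)$$
for complex $|\zeta_1|\le1/10$ and $|\zeta_2|\le1$. By~\eqref{eq:level} and~\eqref{eq:flat}, the real parts $(x,\tau)$ of the two arguments satisfy $x\le\lambda(\tau)+2t-ty/4$. So large graphs contribute $O(y^{-1/2})$ to $A$, while small graphs contribute $\log2+O(\ell^{-1/2})$. Thus $|\Psi|\le C$. By convexity in $x$,
$$\partial_1\Psi(0,0)\ge ty^{3/2}\,\frac{\su(1-y')-\su(1-2y')}{\lambda_{y'}(\tau_0)-\lambda_{2y'}(\tau_0)}\ge c.$$
By the implicit function theorem, the equation $\Psi=\Psi(0,0)$ defines $\zeta_1$ as a bounded holomorphic function of $\zeta_2$ on a disc of fixed radius. Cauchy's estimates give the claim.

If $y\asymp\ell$, then~\eqref{eq:flat} holds with $\beta=0$ and $h\asymp t$, because $\lambda'=O(\ell)$. In that case $\lambda_y''=O(t^{-3/2})$ and $\lambda_y'''=O(t^{-5/2})$ on $[2t/3,3t/2]$.

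\smallskip\noindent\textbf{(ii) From $2y$ to $y$.} Suppose that $|\lambda_{2y}''|\le Mt^{-3/2}$ on $[\tau_0-h,\tau_0+h]$, where $M\ge1$ and $h^2=yt^{5/2}/(10M)$. By~\eqref{eq:level}, condition~\eqref{eq:flat} holds with $\beta=\lambda'_{2y}(\tau_0)+2y-1$. Put $\varepsilon=\varepsilon_y+\varepsilon_{2y}$. On $|\tau-\tau_0|\le ch$, the function $\lambda_y(\tau)-\lambda_{2y}(\tau)-\tau y$ is $O(ty\varepsilon)$ and has third derivative $O(ty/h^3)$. A second difference with step $ch\varepsilon^{1/3}$ gives
$$|\lambda_y''(\tau_0)-\lambda_{2y}''(\tau_0)|\le C\varepsilon^{1/3}ty/h^2\le C\varepsilon^{1/3}Mt^{-3/2}.$$

\smallskip\noindent\textbf{(iii) Conclusion.} Apply (ii) repeatedly, from the largest $y\le\delta\ell$ down to $y=1$. At each step the interval shrinks by $h\le t\sqrt{y/\ell}$ at each end, so it always contains $[3t/4,4t/3]$. The bound $M$ is multiplied by $1+C\varepsilon^{1/3}$, so it stays bounded by~\eqref{eq:sumeps}.

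Now use~\eqref{eq:sumeps} with a smaller $\delta$. For every $\eta>0$ we find $y\asymp_\eta\ell$ such that, on this interval, $|\lambda''-\lambda_y''|\le\eta t^{-3/2}$ and $\lambda_y'''=O_\eta(t^{-5/2})$. Thus for $\epsilon$ small enough, $\lambda''(t)$ is within $3\eta t^{-3/2}$ of the second difference quotient of $\lambda$ with step $\epsilon t$. Since $\lambda(\tau)\sim\kappa\sqrt\tau$, the result follows.
\end{proof}

\subsection{A local limit theorem}

Choose a connected, or a co-connected, cograph on $[n]$ with probability proportional to its weight. Let $\varphi_n(\theta)$ be the larger of the two values of $|\E e^{i\theta e(G)}|$. The recurrences~\eqref{eq:rec} define in each case a random split $(i,j)$ of $n$. Given the split, $e(G)$ is a constant plus the sum of two independent edge counts. So its conditional characteristic function has modulus at most $\varphi_i\varphi_j$, and in particular
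\begin{equation}\label{eq:mono}
\varphi_n\le\max_{n/2\le j<n}\varphi_j.
\end{equation}

\begin{lemma}\label{lem:char}
Fix $K$. For $n\le K/t$ and $0<|\theta|\le\pi$,
$$\varphi_n(\theta)\le C\exp\big(-cn\min(\theta^2t^{-3/2},|\theta|^{1/2})\big).$$
This includes the case $t=0$, with $\ell=\infty$.
\end{lemma}
\begin{proof}
Let $L=\max(3,\lfloor\min(\ell,|\theta|^{-1/2})\rfloor)$ and $\eta=c\theta^2L^4$. We first show that $\varphi_j\le1-2\eta$ for $L\le j\le2L$. If $|\theta|\ge1/9$, then $L=3$, and this holds because $e(G)$ takes two consecutive values with probabilities at least $c$. Otherwise $|\theta|\binom j2\le2$, so $1-|\E e^{i\theta e(G)}|^2\ge c\theta^2\,\mathrm{Var}\,e(G)$. This variance is at least $cj^4$ by Lemma~\ref{lem:density}, since $\Lambda$ is not constant and $te(G)\le2$. By~\eqref{eq:mono}, the bound extends to all $j\ge L$.

It is enough to prove that $\varphi_n\le q_n:=(1-\eta)e^{-\epsilon\eta n/L}$ for $n\ge L$, with $\epsilon$ a small constant. This holds for $n\le10L$, and we continue by induction. Consider a split of $n'\in\{n-1,n\}$ with smaller part $J$. The ratio $\varphi_J\varphi_{n'-J}/q_{n'}$ is at most $1+2\epsilon\eta J/L$ if $J<L$, and at most $1-\eta$ otherwise. By~\eqref{eq:order} (or~\eqref{eq:t0} if $t=0$), $\PP(J=j)\le Cj^{-3/2}$ for $j\le2L$, with a matching lower bound in the co-connected case. The co-connected characteristic function is therefore bounded by
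$$q_{n'}\big(1+C\epsilon\eta L^{-1/2}-c\eta L^{-1/2}\big)\le q_{n'}\big(1-c'\eta L^{-1/2}\big).$$
In the connected case at size $n$, the split $(n-1,1)$ has probability at least $ce^{-tn}\ge c$, and its large part is co-connected. Using the improved bound for this split, we get at most $q_n(1+C\epsilon\eta L^{-1/2}-cc'\eta L^{-1/2})\le q_n$.
\end{proof}

\begin{proposition}\label{prop:llt}
In both the connected and the co-connected model, the following hold uniformly in $k\in\mathbb Z$. If $t\to0$, $n\sqrt t\to\infty$ and $nt=O(1)$, then with $\sigma_n^2=\kappa nt^{-3/2}/4$,
$$\sqrt{2\pi}\,\sigma_n\PP(e(G)=k)=\exp\Big(-\frac{(k-n\lambda'(t))^2}{2\sigma_n^2}\Big)+o(1).$$
The same holds for a disjoint union of boundedly many independent connected graphs, with sizes of order $n$ summing to $n-O(1)$. If $t=0$, then $\binom n2\PP(e(G)=k)=f_\Lambda(k/\binom n2)+o(1)$, where $f_\Lambda$ is a continuous density of $\Lambda$.
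\end{proposition}
\begin{proof}
For fixed real $u$, put $\tau=t+u/\sigma_n\sim t$. By~\eqref{eq:coef} and Lemma~\ref{lem:curv},
$$\E e^{-u(e(G)-n\lambda'(t))/\sigma_n}\sim e^{-n(\lambda(\tau)-\lambda(t)-(\tau-t)\lambda'(t))}\longrightarrow e^{u^2/2}.$$
This is a central limit theorem. It passes to unions because the centring and the variance are linear in $n$. Lemma~\ref{lem:char} allows dominated convergence in the Fourier inversion formula. Indeed it gives a Gaussian bound for $|\theta|\le t$, and the remaining range contributes $O(\sigma_nt\,e^{-cn\sqrt t})=o(1)$. For $t=0$, use Lemma~\ref{lem:density} and the bound $Ce^{-cn\sqrt{|\theta|}}$ in the same way.
\end{proof}

\begin{lemma}\label{lem:pos}
The density $f_\Lambda$ is positive on $(0,1)$.
\end{lemma}
\begin{proof}
Cut the CRT at the last common ancestor of two uniform points. Aldous~\cite{Ald} proved that the three pieces are independent CRTs, rescaled by an independent vector of masses $(D_0,D_1,D_2)$ with law Dirichlet$(\frac12,\frac12,\frac12)$. Here piece $0$ contains the root. Hence
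$$\Lambda=D_1^2\Lambda_1+Y,\qquad Y=D_2^2\Lambda_2+2D_1D_2B+O(D_0),$$
where $B$ is a fair bit, $\Lambda_1$ and $\Lambda_2$ are copies of $\Lambda$, and $\Lambda_1$ is independent of $(D_1,Y)$.

By symmetry it suffices to consider $d\le\frac12$. By~\eqref{eq:laplace}, $0$ belongs to the support of $\Lambda$, so $f_\Lambda(d')>0$ for some $d'<d$. Choose $u\in(0,1)$ with $d'(u^2+(1-u)^2)+2u(1-u)=d$. With positive probability, $B=1$ and $(D_0,D_1,D_2,\Lambda_2)$ is close to $(0,u,1-u,d')$. So the density $x\mapsto\E[D_1^{-2}f_\Lambda((x-Y)/D_1^2)]$ is bounded below near $d$.
\end{proof}

\begin{proof}[Proof of parts (ii) and (iii) of Theorems~\ref{thm:comp} and~\ref{thm:count}]
Assume $n^{3/2}=O(m)$. By passing to subsequences, we may assume that $s_{n,m}\to s\in[0,\infty)$ and that $m/\binom n2$ converges. If the latter limit is positive, take $t=0$. Otherwise solve $n\lambda'(t)=m$. By Lemma~\ref{lem:curv} we then have $tn\sim s_{n,m}$ and $n\sqrt t\to\infty$.

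For a cograph on $[n]$ chosen proportionally to its weight,
$$\Cog(n,m)=n!\rho^{-n}g_n(t)e^{tm}\,\PP(e(G)=m).$$
Propositions~\ref{prop:coef} and~\ref{prop:llt}, with~\eqref{eq:t0} and Lemma~\ref{lem:pos}, give the two enumeration formulas. The probability of $\{e(G)=m\}$ has the same equivalent in the connected and co-connected models. Hence
\begin{equation}\label{eq:conn}
\PP(\G_{n,m}\text{ is connected})\sim a_n/g_n\longrightarrow1-e^{-w(s)}.
\end{equation}

More generally, fix $j\ge0$ and $r\ge1$, and put $p_0=1$. Consider the graphs made of a cograph on $j$ vertices and of $r$ further components, listed in random order, with sizes $n_1,\dots,n_r$ of order $n$. By Proposition~\ref{prop:llt}, their probability is equivalent to $p_j\,a_{n_1}\cdots a_{n_r}/(r!\,g_n)$. (If $s=0$ we only consider $r=1$.)

If $s=0$, these probabilities tend to $p_j/2$. The limits sum to $1$, which proves Theorem~\ref{thm:comp}(iii). If $s>0$, then by~\eqref{eq:coef} their Riemann sums converge locally to the measure
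$$\frac{p_j}{r!\,\sg(s)}\,\sa(y_1)\cdots\sa(y_r)\,dy_1\cdots dy_{r-1},\qquad y_i=tn_i.$$
Summed over $j$ and $r$, it has mass $1$ by the definition of $\sg$. So no mass is lost, and Theorem~\ref{thm:comp}(ii) follows.
\end{proof}

\section{The subcritical phase}\label{sec:sub}

We now need $U$ to the right of $\lambda$. Write $U_z=U(\lambda+tz)$. We will use the elementary bound $\LL'(x)/\LL(x)\le C/x$, which implies in particular $\LL(x^2)\asymp\LL(x)$.

\begin{lemma}\label{lem:tower}
For $1\le z\le\ell/8$ we have $\log U_z=U_{z-1}+O(1)$, $\ z\le\log^*U_z+O(1)$, and $\partial_zU_z\asymp U_z\LL(U_z)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:U}, $\Phi(U_{z-2})\le CU_{z-1}$. So all terms of~\eqref{eq:U} but one are of lower order, and $U_z=Q_1\Phi(U_{z-1})+O(U_{z-1})$. This gives the first claim. The second follows, because $\su(z)\to\infty$ as $z\to\infty$.

Now differentiate~\eqref{eq:U}. Using~\eqref{eq:deriv}, $\Phi'(u)=\Phi(u)+2u$ and $U'\ge\ell U$, we get
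$$\partial_zU_z=U_z\;\partial_zU_{z-1}\,\big(1+O(1/U_{z-1})\big).$$
By the first claim, $\LL(U_z)=U_{z-1}\LL(U_{z-1})(1+O(1/U_{z-1}))$ for large $z$. The ratio $\partial_zU_z/(U_z\LL(U_z))$ is of order $1$ for bounded $z$, and each further step multiplies it by $1+O(1/U_{z-1})$. These errors are summable.
\end{proof}

We use the Boltzmann model with parameters $(x,t)$, in which a cograph has probability $e^{x|G|-A(x,t)}$ times its weight. The pairs $(j,k)$ given by the numbers of vertices and edges of its components form a Poisson process on $\mathbb Z^2$. Its intensity $\mu(j,k)$ is the contribution to $A(x,t)$ of the graphs with these parameters. Let $\Omega$ be the event that the pairs sum to $(n,m)$. Then
\begin{equation}\label{eq:boltz}
\PP(\Omega)=\Cog(n,m)\,\rho^ne^{nx-mt-A(x,t)}/n!,
\end{equation}
and conditionally on $\Omega$ the graph is $\G_{n,m}$. In the rest of this section we assume $n\log^*n\ll m\ll n^{3/2}$, and we prove Theorems~\ref{thm:comp}(i) and~\ref{thm:count}(i) in this range.

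\medskip\noindent\textbf{(i) Choice of parameters.} For $t\asymp(n/m)^2$, define $x=\lambda+tz$ by $\partial_xA=n$. Since $tn\to\infty$ we have $z\to\infty$, and $z\le\log^*n+O(1)=o(\ell)$ by Lemma~\ref{lem:tower}. For the same reason, the level curve of $A$ through $(x,t)$ stays within $o(\sqrt t)$ of $\lambda$ on $[t/2,2t]$. It is concave, so its slope $-\partial_tA/\partial_xA$ at $t$ is equivalent to $\kappa/(2\sqrt t)$. By continuity we can choose $t\sim(\kappa n/2m)^2$ with $\nabla A=(n,-m)$. This solution is unique by strict convexity.

Put $N=U_z$. By Lemma~\ref{lem:tower},
\begin{equation}\label{eq:N}
N\to\infty,\qquad s_{n,m}\sim tn\asymp N\LL(N),\qquad z\le\log^*N+O(1),\qquad D\asymp\LL(N)/t\asymp n/N.
\end{equation}
We rescale $(j,k)$ to $Z=(tj,\ t^{5/4}(k-\lfloor\lambda'(t)\rfloor j))$. This vector lies in a rectangular lattice with cell area $\Delta=t^{9/4}$. Fourier transforms refer to $Z$, and $\xi$ ranges over the centred dual box. Let $\mu_1$ be the restriction of $\mu$ to $j\ge1/t$. Its mass is $N_1=N+O(e^z)\sim N$.

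\medskip\noindent\textbf{(ii) Moments.} For $\xi\in\mathbb R^2$ we have $\int e^{\langle\xi,Z\rangle}d\mu=A(x_\xi,t_\xi)$, where
$$t_\xi=t-t^{5/4}\xi_2,\qquad x_\xi=x+t\xi_1+\lfloor\lambda'(t)\rfloor(t_\xi-t).$$
The functions $M_i(\xi)=A(x_\xi-it_\xi,t_\xi)$, $i=0,1,2,\dots$, are log-convex. Let $I=\lfloor z-z_0\rfloor$, with $z_0$ a large constant. For $|\xi|\le1/z$, Lemma~\ref{lem:curv} gives $x_\xi-It_\xi=\lambda(t_\xi)+O(t)$, so $M_I(\xi)\le C$. By convexity, $M_I\le2M_I(0)$ for $|\xi|\le c/z$.

Suppose that $M_i\le2M_i(0)$ for $|\xi|\le r$. Then~\eqref{eq:crude} gives $M_{i-1}\le CM_{i-1}(0)^4$ on the same ball. By log-convexity, $M_{i-1}\le2M_{i-1}(0)$ for $|\xi|\le cr/\log M_{i-1}(0)$. After $I$ steps the radius is at least $(z\log N)^{-1}(C\log\log N)^{-z}\ge(\log N)^{-2}$. Consequently
\begin{equation}\label{eq:mom}
\int(1+|Z|^3)\,d\mu\le N^{1+o(1)}.
\end{equation}

\medskip\noindent\textbf{(iii) Atoms.} Choose $h\le1$ with $U_{z+h}=N^2$. By Lemma~\ref{lem:tower}, $h\ge c\log N/\LL(N)$. Let $j\ge1/t$. Lemma~\ref{lem:tauber} with $L=1/t$, together with~\eqref{eq:order}, gives $a_{j-i}e^{\lambda(j-i)}\ge ca_je^{\lambda j}$ for $0\le i\le c/t$. Summing these terms in $U_{z+h}$ gives $a_je^{(x+th)j}\le Cte^zN^2$.

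By Lemma~\ref{lem:char} and~\eqref{eq:mono}, the number of edges of a component of size $j>\ell$ takes each value with probability at most $Ct^{3/4}\min(j,1/t)^{-1/2}$. Using~\eqref{eq:order} when $j<1/t$, we obtain
\begin{equation}\label{eq:atoms}
\mu(j,k)\le\Delta N^3e^{-htj}\quad(j\ge1/t),\qquad tj\,\mu(j,k)\le\Delta N^4\quad(j>\ell).
\end{equation}

Let $\mathcal E$ be the event that there are at most $2N$ components and that at least two have size at least $1/t$. The small components contain $n/2$ vertices or more with probability at most $e^{S(x+\sqrt t)-n\sqrt t/2}\le e^{-cN\ell}$. Otherwise, on $\Omega$, the sizes of the large components sum to at least $n/2$. Apply the Mecke formula to this sum, and use~\eqref{eq:atoms} and Poisson tail bounds. This gives
\begin{equation}\label{eq:bad}
\PP(\Omega\setminus\mathcal E)\le\frac2n\max_{j>\ell,\,k}j\mu(j,k)\cdot e^{-cN}+e^{-cN\ell}=o(\Delta N^{-2}).
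\end{equation}

\medskip\noindent\textbf{(iv) Aperiodicity.} Call a size in $[1/t,2/t]$ \emph{medium}. Let $\mu_0$ be the uniform distribution on the pairs $(j,k)$ with $Z\in[1,2]\times[-1,1]$. Consider the connected graphs obtained by joining one vertex to the disjoint union of a medium connected graph and a nonempty cograph without medium components.

The medium graph, together with its edges to the new vertex, contributes a measure that is at least $c\mu_0$, by~\eqref{eq:order} and Proposition~\ref{prop:llt}. The remaining choices contribute a measure of total mass $\rho e^x(e^{A(x-t)-O(e^{2z})}-1)=N^{1-o(1)}$. So $\mu_1\ge\mu'*\mu_0$ for some measure $\mu'$ of mass $N^{1-o(1)}$. It follows that
\begin{equation}\label{eq:aper}
N_1-|\hat\mu_1(\xi)|\ge N^{1-o(1)}\min(1,|\xi|^2).
\end{equation}
Together with~\eqref{eq:mom}, this domination also shows that both eigenvalues of $\Gamma=\int ZZ^{\mathsf T}d\mu$ are $N^{1+o(1)}$.

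\medskip\noindent\textbf{(v) Conclusion.} Apply Fourier inversion to the sum of the vectors $Z$, restricted to the event that at least two components have size at least $1/t$. The transform has modulus at most $|\hat\mu_1|^2e^{|\hat\mu_1|-N_1}$. By Parseval's identity and~\eqref{eq:atoms}, $\int|\hat\mu_1|^2d\xi\le CN^4$. So by~\eqref{eq:aper}, the region $|\xi|\ge N^{-2/5}$ contributes at most $\exp(-N^{1/5-o(1)})$ to the integral.

For $|\xi|\le N^{-2/5}$, the integrand is $(1+o(1))e^{-\xi^{\mathsf T}\Gamma\xi/2}+O(e^{-cN})$, by~\eqref{eq:mom} and because the mean is exactly $(n,m)$. With~\eqref{eq:bad}, we get
$$\PP(\Omega)\sim\frac{\Delta}{2\pi\sqrt{\det\Gamma}}=\frac1{2\pi\sqrt{\det\nabla^2A}}=\Delta N^{-1+o(1)}.$$
By~\eqref{eq:boltz}, this is Theorem~\ref{thm:count}(i).

By~\eqref{eq:bad}, $\G_{n,m}$ has at most $2N$ components with probability tending to one. By the Mecke formula and~\eqref{eq:atoms}, the probability that $\Omega$ holds and some component is larger than $K\LL(N)/t$ is at most $\Delta N^{3-cK}$. This is $o(\PP(\Omega))$ for a large constant $K$. In view of~\eqref{eq:N}, there are $O(n/D)$ components, each of size $O(D)$. Their sizes sum to $n$, so each of these bounds implies that the other is sharp. This proves Theorem~\ref{thm:comp}(i) for $m\gg n\log^*n$.

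\section{Remaining proofs}\label{sec:rest}

\begin{proof}[End of the proof of Theorem~\ref{thm:comp}(i)]
A component has at most $m+1$ vertices, so by passing to subsequences it remains to treat $cn\le m\le n\log n$. Put $q=\lceil n^{2/3}\rceil$, $n'=n-2q$ and $m'=m-2q$. The function $A(x,t)-n'x+m't$ is lower semicontinuous and coercive on $\mathbb R\times[0,\infty)$. Let $(x,t)$ be a minimiser.

Evaluating at $(\lambda(t_1),t_1)$ with $t_1=(\log n)^{-3}$ shows that the minimum is at most $-cn(\log n)^{-3/2}$. Hence $x\ge c(\log n)^{-3/2}$. Since $A(x,0)=\infty$, we have $t>0$, and so $\nabla A=(n',-m')$ and $A\le n$. The minimum is negative and $A\ge\rho e^x$, so $x,t\le C\log n$. If $t$ is small, then by~\eqref{eq:crude} and Proposition~\ref{prop:coef}, $A$ at least doubles at each step $t$ beyond $\lambda+Ct$. This gives $x\le C\sqrt t+Ct\log n$. In all cases, therefore, $t\ge c(\log n)^{-3}$.

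By~\eqref{eq:crude}, $A(x-t)\le C\log n$. By log-convexity, $A(x-t+t/\log n)\le C\log n$. By~\eqref{eq:crude} again, $A(x+t/\log n)\le n^C$. So in the Boltzmann model the expected number of components larger than $j$ is at most
\begin{equation}\label{eq:tail}
n^C\exp(-cj/\log^4n).
\end{equation}
The total numbers of vertices and edges thus have variances at most $n^{1+o(1)}$. By Chebyshev's inequality, some value $(n_1,m_1)$ within $q$ of $(n',m')$ in each coordinate has probability at least $n^{-2}$.

Both $n-n_1$ and $m-m_1$ lie in $[q,3q]$. There is a cograph with these numbers of vertices and edges: take a clique, one vertex joined to part of it, and isolated vertices. Hence $\Cog(n,m)\ge\Cog(n_1,m_1)$, and~\eqref{eq:boltz} gives $\PP(\Omega)\ge e^{-Cq\log n}$. Comparing with~\eqref{eq:tail}, we see that with probability tending to one $\G_{n,m}$ has no component larger than $n^{3/4}$.
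\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
It suffices to consider sequences along which $s_{n,m}$ converges in $[0,\infty]$. If the limit is finite, the result is~\eqref{eq:conn}. If it is infinite, then $w(s_{n,m})\to0$, and the probability of being connected tends to $0$ by Theorem~\ref{thm:comp}(i).
\end{proof}

\end{document}
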